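\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{setspace}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{{\bf i}}
\newcommand{\FF}{{\bf F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vn}{V^{\natural}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setstretch{1.4}

\title{\textsc{\huge Differential Transcendence\\ of Mock Modular Forms\\ and the Umbral Module Problem}}
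\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when mock modular forms, of any depth, are related by an algebraic differential equation. In particular, mock theta functions with linearly independent shadows are algebraically independent, together with all of their derivatives. We deduce that no case of umbral moonshine can be obtained by algebraic operations from one-variable trace functions of $C_2$-cofinite super vertex operator algebras, and that the umbral mock modular forms satisfy no modular equations. We also show that in $17$ of the $23$ cases the umbral module admits no action of the Virasoro algebra compatible with its grading.
\end{abstract}

\section{Introduction}

The thesis of Zwegers \cite{Zwe} explained Ramanujan's mock theta functions by completing them to non-holomorphic modular forms. Much of the classical theory has since been carried over to this setting. Two of the oldest facts about modular functions have not, namely that they satisfy
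\begin{enumerate}
\item algebraic differential equations, and
\item modular equations, relating their values at $\tau$ and $n\tau$.
\end{enumerate}
Both facts are central to monstrous moonshine. Differential equations are the means by which Zhu \cite{Zhu} proved modularity for trace functions of vertex operator algebras such as the moonshine module $\vn$ \cite{FLM}. Modular equations are the means by which the genus zero property is extracted from Borcherds' denominator identities \cite{Bor,CG}.

Umbral moonshine \cite{MUM} attaches a finite group $G^X$, and vector-valued mock modular forms $H^X_g=(H^X_{g,r})$ for $g\in G^X$, to each of the $23$ Niemeier root systems $X$. A graded $G^X$-module $\check K^X$ with these trace functions exists \cite{Gan,DGO}, and it is asked in \cite{DGO} whether $\check K^X$ carries an algebraic structure like that of $\vn$. The first construction was given by Duncan and Harvey \cite{DH}, for $X=E_8^3$, and their method is extended in \cite{CS}. Other cases are treated in \cite{ACH,CD,DO}. These constructions differ from that of $\vn$ in two ways. They either use a vertex algebra attached to a cone in an indefinite lattice, or else produce a Jacobi form from which $H^X_g$ must then be extracted. Also, they realize $\check K^X$ only after cancellation inside a larger space.

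In this paper we show that departures of this kind are unavoidable. The reason is a general theorem about mock modular forms, to the effect that neither of the two classical facts has a mock analogue.

To state it, call a meromorphic function $f$ on the upper half plane $\HH$ {\em differentially algebraic} if $P(f,f',\ldots,f^{(N)})=0$ for some non-zero polynomial $P$ over $\CC$. These functions form a field $\cD$, which is closed under differentiation and under the substitutions $\tau\mapsto a\tau+b$. It contains $\tau$, all powers of $q=e^{2\pi\ii\tau}$, and all modular and quasimodular forms. A meromorphic solution of a non-trivial algebraic differential equation with coefficients in $\cD$ again belongs to $\cD$. Say that $F_1,\ldots,F_r$ are {\em differentially independent} if all the derivatives $F_a^{(l)}$, for $1\leq a\leq r$ and $l\geq 0$, are algebraically independent over $\cD$. It is equivalent to require this over $\CC$ (cf. Chapter II of \cite{Kol}).

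Say that a holomorphic modular form of weight $2-k\in\frac12\ZZ$ is {\em admissible} if it is a cusp form and $k\notin\{0,-1,-2,\ldots\}$, or if $k=3/2$. The shadows of mock theta functions are admissible. Our main result is the following. It holds for arbitrary finite index subgroups of $\SL_2(\ZZ)$.

\begin{thm}\label{thm:pure}
Mock modular forms with admissible shadows are differentially independent if and only if their shadows are linearly independent.
\end{thm}

The excluded weights are true exceptions, since for $k\in\{0,-1,\ldots\}$ the $(1-k)$-th derivative of a mock modular form of weight $k$ is modular.

\begin{cor}\label{cor:ram}
None of Ramanujan's mock theta functions satisfies an algebraic differential equation, and neither does the generating function of the Hurwitz class numbers. Every algebraic differential relation over $\cD$ amongst mock theta functions is a consequence of relations which state that a linear combination of them is modular.
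\end{cor}

For example, the fifth order functions $\chi_0(q)$ and $\chi_1(q)$, which govern the case $X=E_8^3$, are differentially independent. Here and below we allow ourselves to ignore the rational power of $q$ that makes a mock theta function mock modular, as this factor lies in $\cD$.

Theta series of cones in lattices of general signature lead to mock modular forms of higher depth \cite{ABMP,Naz}. We give a definition in \S\ref{sec:comp}, and prove the following.

\begin{thm}\label{thm:depth}
Let $F_1,\ldots,F_r$ be mock modular forms of any depth. If they are not differentially independent then they are already algebraically dependent over the field generated by modular forms. A single such function is differentially algebraic only if it is a weakly holomorphic modular form.
\end{thm}

Theorem \ref{thm:rank} gives an explicit criterion for deciding which alternative holds. We now turn to the consequences for moonshine.

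\begin{thm}\label{thm:umbral}
Let $X$ be a Niemeier root system, and let $H=H^X_{g,r}$ be any component with non-zero shadow, such as $H^X_{e,1}$.
\begin{enumerate}
\item The function $H$ is transcendental over the field generated by modular forms, powers of $q$, the one-variable trace functions of twisted modules for $C_2$-cofinite super vertex operator algebras, the characters of quasi-lisse vertex operator algebras, and the derivatives of all these.
\item The functions $H(a\tau)$, for $a$ a positive rational number, are differentially independent. In particular, $H$ satisfies no modular equation of any order $n>1$.
\end{enumerate}
\end{thm}

If we do not allow cancellation then we can dispense with finiteness hypotheses on the vertex algebra, in most cases.

\begin{thm}\label{thm:vir}
Let $X$ be one of the $17$ Niemeier root systems with Coxeter number greater than $6$. Then there is no action of the Virasoro algebra on $\check K^X$, with scalar central charge, for which $L(0)$ is the degree operator plus a constant. The same holds for any graded space that differs from $\check K^X$ by a finite-dimensional one.
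\end{thm}

So in these cases, which include $X=E_8^3$, the graded space $\check K^X$ is not a module, twisted or otherwise, for any super vertex operator algebra. We emphasize that these results on the module problem are negative. We construct no new modules, and we do not rule out constructions that use an elliptic variable, or that use cancellation and a vertex algebra which is not $C_2$-cofinite.

Theorem \ref{thm:pure} is an analogue of H\"older's theorem on the Gamma function \cite{Hol}. The closest general results we know concern linear difference equations for a single substitution \cite{HS,ADH}, and iterated integrals of quasimodular forms \cite{Mat}, which are differentially algebraic. For mock theta functions, Griffin, Ono and Rolen \cite{GOR} proved Ramanujan's claim that no one modular form accounts for all of their singularities. We are not aware of an earlier result that excludes non-linear differential equations for any of them.

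Our method is to separate variables in a single modular transformation law. The error to modularity has polynomial growth in a right half plane, whereas a mock modular form is periodic, and so in any polynomial identity the two may be evaluated at unrelated points. This extends the classical device by which modular forms of different weights are shown to be independent (cf. also \cite{Mah}). It produces an algebraic group of symmetries of the differential relations, in the spirit of the Galois theory of \cite{HS}, and the divergence of an asymptotic series forces this group to be as large as possible. The technique is not confined to mock modular forms. We illustrate this with MacMahon's generating function for plane partitions in Remark \ref{rmk:mac}.

The paper is arranged as follows. In \S\ref{sec:mock} we define mock modular forms of any depth, and study their errors to modularity. The group of symmetries is determined in \S\ref{sec:sym}, and Theorems \ref{thm:pure} and \ref{thm:depth} are proven in \S\ref{sec:indep}. We prove Theorems \ref{thm:umbral} and \ref{thm:vir} in \S\ref{sec:um}.

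Throughout, $e(x):=e^{2\pi\ii x}$ and $(k)_n:=k(k+1)\cdots(k+n-1)$.

\section{Mock Modular Forms}\label{sec:mock}

We set up our definitions in \S\ref{sec:comp}, and derive the transformation law that we need in \S\ref{sec:cocycle}. In \S\ref{sec:period} we prove that the period functions appearing in it are independent in a strong sense.

\subsection{Completions}\label{sec:comp}

Set $j(\gamma,\tau):=\eta(\gamma\tau)/\eta(\tau)$, where $\eta$ is the Dedekind function. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the commutator subgroup of $\SL_2(\ZZ)$, which has index $12$, we have $j(\gamma,\tau)^2=c\tau+d$. Say that $f$ {\em transforms with weight} $\ell\in\frac12\ZZ$ if $f(\gamma\tau)=j(\gamma,\tau)^{2\ell}f(\tau)$ for all $\gamma$ in some finite index subgroup. Since we are free to shrink the group, this covers components of vector-valued forms whose multiplier systems have finite image.

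Let $g_1,\ldots,g_p$ be linearly independent admissible modular forms, of weights $2-k_1,\ldots,2-k_p$. Choose weights $\ell_1,\ldots,\ell_n\in\frac12\ZZ$, and strictly upper triangular $n\times n$ matrices $A_1,\ldots,A_p$, such that the $(a,b)$ entry of $A_i$ vanishes unless $\ell_a=\ell_b+k_i$.

Let $\gt{f}$ be the free Lie algebra on symbols $X_1,\ldots,X_p$, modulo brackets of length greater than $n$, and grade it by giving $X_i$ weight $k_i$. The unipotent group $U:=\exp\gt{f}$ acts on $\CC^n$ via $X_i\mapsto A_i$. For $\tau,w\in\HH$ define $E(\tau,w)\in U$ by requiring that
\begin{gather}\label{eqn:E}
\frac{\partial E}{\partial w}=\left(\sum_{i=1}^p \frac{g_i(w)}{(w+\tau)^{k_i}}X_i\right)E,\qquad \lim_{w\to\ii\infty}E(\tau,w)=1,
\end{gather}
where powers are principal. The coordinates of $E$ are iterated integrals of the kernels $g_i(w)(w+\tau)^{-k_i}$. Admissibility ensures that these kernels are absolutely integrable on any vertical ray from a rational number $x$ to $\ii\infty$. Indeed, a cusp form decays exponentially at both ends, while a form of weight $1/2$ is bounded at $\ii\infty$ and is $O(y^{-1/2})$ at $x+\ii y$ as $y\to0$. So $E(\tau,x)$ is also defined.

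We call a holomorphic function $\FF=(F_1,\ldots,F_n):\HH\to\CC^n$ a {\em mock modular system} if, for some such data, the $a$-th component of its {\em completion}
\begin{gather}
\widehat\FF(\tau):=E(\tau,-\overline\tau)\FF(\tau)
\end{gather}
transforms with weight $\ell_a$, and has at most exponential growth at cusps, for each $a$. By a {\em mock modular form of any depth} we mean a component of such a system. This is the usual recursive notion (cf. \cite{ABMP,BKM,Naz}), with admissible forms at each step. Finitely many such functions always belong to a common system, for we may take a direct sum, and then rewrite (\ref{eqn:E}) in terms of a basis for the span of the $g_i$.

Ordinary mock modular forms correspond to the systems $\FF=(F,1)$. In that case
\begin{gather}\label{eqn:pure}
\widehat F(\tau)=F(\tau)-\int_{-\overline\tau}^{\ii\infty}\frac{g(w)}{(w+\tau)^k}{\rm d}w,
\end{gather}
and the shadow of $F$ is $\overline{g(-\overline\tau)}$, up to a normalizing constant \cite{Zag}.

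\subsection{The Transformation Law}\label{sec:cocycle}

Let $\cB$ be the ring of holomorphic functions on $\Re(s)>0$ that are bounded by a polynomial in $|s|$ on each half plane $\Re(s)\geq\epsilon>0$. It contains $s^{\pm1/2}$, and is closed under differentiation by Cauchy's estimates. Set $J(v):=\diag(v^{2\ell_1},\ldots,v^{2\ell_n})$.

\begin{lem}\label{lem:cocycle}
Let $\FF$ be a mock modular system. Then $\FF(\tau+h)=\FF(\tau)$ for some positive integer $h$. Also, there is a $\gamma\in\SL_2(\ZZ)$ with $c>0$ such that, writing $x=d/c$ and $s=\tau+x$, we have
\begin{gather}\label{eqn:law}
\FF(\gamma\tau)=J(v(s))W(s)\FF(\tau)
\end{gather}
for $\tau\in\HH$ with $\Re(s)>0$. Here $v(s)$ is a branch of $\sqrt{cs}$, and $W$ is a $U$-valued function with coordinates in $\cB$. Modulo commutators, $W(s)$ is $\exp\sum_i r_i(s)X_i$, where
\begin{gather}\label{eqn:r}
r_i(s):=-\ii\int_0^\infty\frac{g_i(x+\ii y)}{(s+\ii y)^{k_i}}{\rm d}y.
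\end{gather}
\end{lem}

\begin{proof}
For suitable $h$ the $g_i$ and $\widehat\FF$ have period $h$, and then $E(\tau+h,w-h)=E(\tau,w)$. This gives the first claim.

Set $\gamma^*:=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$, so that $-\overline{\gamma\tau}=\gamma^*(-\overline\tau)$. Choose $\gamma$ in the commutator subgroup, with $c>0$, such that $\widehat\FF$ transforms under $\gamma$ and the $g_i$ transform under $\gamma^*$. We have
\begin{gather}
(\gamma^*w+\gamma\tau)^{1/2}=\frac{(w+\tau)^{1/2}}{j(\gamma,\tau)j(\gamma^*,w)},
\end{gather}
since the squares agree, and the signs agree at $w=-\overline\tau$. So the substitution $(\tau,w)\mapsto(\gamma\tau,\gamma^*w)$ multiplies $g_i(w)(w+\tau)^{-k_i}{\rm d}w$ by $v^{2k_i}$, where $v=j(\gamma,\tau)$. Now $J(v)A_iJ(v)^{-1}=v^{2k_i}A_i$, and $\gamma^*w\to\ii\infty$ as $w\to x$ vertically. Uniqueness for (\ref{eqn:E}) therefore gives the identity of matrices
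\begin{gather}
E(\gamma\tau,\gamma^*w)=J(v)E(\tau,w)E(\tau,x)^{-1}J(v)^{-1}.
\end{gather}
Taking $w=-\overline\tau$ and using $\widehat\FF(\gamma\tau)=J(v)\widehat\FF(\tau)$ we obtain (\ref{eqn:law}), with $W(s):=E(s-x,x)$.

The coordinates of $W(s)$ are iterated integrals over $y>0$ of the integrands in (\ref{eqn:r}). These integrands are holomorphic for $\Re(s)>0$. Their $L^1$ norms are bounded by a polynomial in $|s|$ when $\Re(s)\geq\epsilon$, and an iterated integral is bounded by a product of such norms.
\end{proof}

The next lemma is the separation of variables on which everything depends.

\begin{lem}\label{lem:sep}
Let $b_1,\ldots,b_M\in\cB$, and let $P_1,\ldots,P_M$ be functions on $\HH$ with period $h$. Suppose that $\sum_i b_i(\tau+x)P_i(\tau)=0$ whenever $\Re(\tau+x)>0$. Then $\sum_i b_i(\sigma)P_i(\tau)=0$ for all $\tau\in\HH$ and all $\sigma$ with $\Re(\sigma)>0$.
\end{lem}

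\begin{proof}
Fix $\tau$, and set $b(\sigma):=\sum_i b_i(\sigma)P_i(\tau)$. Then $b$ vanishes at $\sigma_N:=\tau+x+Nh$ for all large integers $N$. For large $A$ the function $\sigma^{-A}b(\sigma)$ is bounded and holomorphic on $\Re(\sigma)>1$. Its zeros violate the Blaschke condition for this half plane, because $\sum_N\Re(\sigma_N)|\sigma_N|^{-2}$ diverges. So $b=0$.
\end{proof}

\subsection{Period Functions}\label{sec:period}

We first record a standard fact about derivatives of modular forms.

\begin{lem}\label{lem:der}
The constant function $1$ and the derivatives $g_i^{(l)}$, for $1\leq i\leq p$ and $l\geq0$, are linearly independent over $\CC$.
\end{lem}

\begin{proof}
Let $\kappa_i:=2-k_i>0$. Choose $\gamma$ with $c>0$ under which all the $g_i$ transform, and write $u^{1/2}$ for $j(\gamma,w)$. By induction on $l$,
\begin{gather}
g_i^{(l)}(\gamma w)=\sum_{e=0}^l\binom{l}{e}(\kappa_i+e)_{l-e}\,c^{l-e}\,u^{\kappa_i+l+e}g_i^{(e)}(w).
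\end{gather}
Substitute $\gamma w$ for $w$ in a non-trivial linear relation. By Lemma \ref{lem:sep}, the coefficient of each power of $u$ vanishes. The highest power gives a non-trivial relation in which $\kappa_i+2l$ is constant. Repeat the substitution in that relation. The lowest power of $u$ now comes from the largest $l$, with $e=0$, and it gives a non-trivial linear relation amongst the $g_i$. This is a contradiction.
\end{proof}

The asymptotic expansion in the next proof is of a familiar kind (cf. \cite{LZ}).

\begin{prop}\label{prop:nondeg}
No non-trivial linear combination $\sum_{i,l}c_{i,l}\,r_i^{(l)}(s)$ with constant coefficients is a Laurent polynomial in $s^{1/2}$.
\end{prop}

\begin{proof}
Write $g_i(w)=\sum_{m\geq0}b_{i,m}e(mw)$, where $m$ runs over $\frac1h\ZZ$. A constant term occurs only if $k_i=3/2$, and it contributes $-2b_{i,0}s^{-1/2}$ to $r_i(s)$, so we may discard it. What remains of $g_i(x+\ii y)$ is integrable at $y=0$, and decays exponentially as $y\to\infty$. For $s$ real and $M$ large we have
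\begin{gather}
\frac{\partial^l}{\partial s^l}(s+\ii y)^{-k}=\sum_{N<M}(-1)^{l+N}\frac{(k)_{l+N}}{N!}(\ii y)^Ns^{-k-l-N}+O(y^Ms^{-k-l-M}).
\end{gather}
So $r_i^{(l)}(s)$ has an asymptotic expansion as $s\to+\infty$, in powers $s^{-\nu}$ with $\nu\in k_i+\ZZ$. For $N$ large we may compute the $N$-th moment of $g_i(x+\ii y)-b_{i,0}$ term by term. We find that for large $\nu$ the coefficient of $s^{-\nu}$ is
\begin{gather}\label{eqn:coeff}
(-1)^l\frac{\Gamma(\nu)}{\Gamma(k_i)}\sum_{m>0}b_{i,m}e(mx)(2\pi\ii m)^{k_i+l-\nu-1}.
\end{gather}

Suppose that $\sum c_{i,l}r_i^{(l)}$ is a Laurent polynomial in $s^{1/2}$. Fix a class in $\frac12\ZZ/\ZZ$, restrict attention to the $i$ for which $k_i$ lies in that class, and let $k$ be the least of these $k_i$. Set
\begin{gather}
f(w):=\sum_{i,l}\frac{(-1)^lc_{i,l}}{\Gamma(k_i)}\,g_i^{(l+k_i-k)}(w)=\sum_{m\geq0}f_me(mw).
\end{gather}
By (\ref{eqn:coeff}) we have $\sum_{m>0}f_me(mx)(2\pi\ii m)^{-N}=0$ for all large integers $N$. If some $f_m$ with $m>0$ were non-zero, the least such $m$ would dominate as $N\to\infty$. So $f$ is constant. Admissibility gives $1/\Gamma(k_i)\neq0$, so Lemma \ref{lem:der} shows that the $c_{i,l}$ vanish, for each class.
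\end{proof}

\section{Differential Relations}\label{sec:diff}

In this section we encode the differential relations satisfied by $\FF$ in an algebraic variety. We describe the action of a modular transformation on jets in \S\ref{sec:jets}, find a large group of symmetries of the variety in \S\ref{sec:sym}, and prove the main results in \S\ref{sec:indep}.

\subsection{Jets}\label{sec:jets}

Fix $N\geq0$ and set $R:=\CC[t]/(t^{N+1})$. Write $\FF(\tau+t)\in R^n$ for the Taylor polynomial of $\FF$ at $\tau$, and let $V_N\subset R^n$ be the Zariski closure over $\CC$ of the set of all these. Then $V_N$ is irreducible, and its ideal consists of the polynomial relations amongst the derivatives of order at most $N$ of the $F_a$.

Let $B$ be the algebraic group of pairs $(v,z)\in\CC^\times\times\CC$, with product $(v,z)(v',z'):=(vv',z+v^4z')$. For each $\ell\in\frac12\ZZ$ it acts on $R$ {\em with weight $\ell$}, according to the rule
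\begin{gather}
((v,z)\cdot f)(t):=v^{2\ell}(1-zt)^{-\ell}f\!\left(\frac{v^4t}{1-zt}\right).
\end{gather}
These actions respect multiplication, with weights adding. So $B$ acts on $R^n$, with weight $\ell_a$ on the $a$-th component, and it acts by automorphisms on the graded Lie algebra $\gt{f}\otimes R$. Setting $U(R):=\exp(\gt{f}\otimes R)$, we obtain a linear action of the algebraic group $B\ltimes U(R)$ on $R^n$.

For $\Re(\sigma)>0$ define
\begin{gather}
\beta(\sigma):=(v(\sigma),c\,v(\sigma)^2)\in B,\qquad \phi(\sigma):=\beta(\sigma)W(\sigma+t)\in B\ltimes U(R).
\end{gather}
With $u=c\tau+d=v(s)^2$ we have
\begin{gather}
\gamma\left(\tau+\frac{u^2t}{1-cut}\right)=\gamma\tau+t,\qquad c\left(\tau+\frac{u^2t}{1-cut}\right)+d=\frac{u}{1-cut}.
\end{gather}
Evaluating (\ref{eqn:law}) at $\tau+u^2t/(1-cut)$ therefore gives
\begin{gather}\label{eqn:jetlaw}
\FF(\gamma\tau+t)=\phi(\tau+x)\cdot\FF(\tau+t).
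\end{gather}

\subsection{Symmetries}\label{sec:sym}

The next result uses only that $\FF$ is periodic, that it satisfies (\ref{eqn:law}) with coordinates of $W$ in $\cB$, and that the $r_i$ satisfy the conclusion of Proposition \ref{prop:nondeg}.

\begin{prop}\label{prop:sym}
The variety $V_N$ is stable under $U(R)$, and under $\beta(\sigma)$ for every $\sigma$.
\end{prop}

\begin{proof}
Let $P$ be a polynomial that vanishes on $V_N$. By (\ref{eqn:jetlaw}) we have $P(\phi(\tau+x)\cdot\FF(\tau+t))=0$. The matrix entries of $\phi$ lie in $\cB$, and the coordinates of $\FF(\tau+t)$ are periodic in $\tau$. So Lemma \ref{lem:sep} gives $P(\phi(\sigma)\cdot\FF(\tau+t))=0$ for all $\sigma$ and $\tau$. Hence $\phi(\sigma)V_N\subset V_N$, and equality holds because $V_N$ is irreducible and $\phi(\sigma)$ is invertible. Thus the stabilizer $G$ of $V_N$ in $B\ltimes U(R)$ is a closed subgroup which contains every $\phi(\sigma)$. It remains to show that $G$ contains $U(R)$.

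Suppose not. The abelianization of $U(R)$ is the vector group $M:=\bigoplus_iRX_i$. A closed subgroup of a unipotent group over $\CC$ is connected, and a subalgebra of a nilpotent Lie algebra which surjects onto the abelianization is the whole algebra. So the image of $G\cap U(R)$ in $M$ is a proper subspace $M_0$.

Let $B_0$ be the image of $G$ in $B$, which is closed. Since $G\cap U(R)$ is normal in $G$, the subspace $M_0$ is stable under $B_0$. The image of $G$ in $B_0\ltimes M/M_0$ is a closed subgroup which projects bijectively onto $B_0$. A bijective homomorphism of complex algebraic groups is an isomorphism, so this image is the graph of a morphism $\psi:B_0\to M/M_0$. Applying this to $\phi(\sigma)$ we obtain
\begin{gather}
\sum_ir_i(\sigma+t)X_i\equiv\psi(\beta(\sigma))\pmod{M_0}.
\end{gather}
Now apply a non-zero linear functional on $M/M_0$. The left hand side becomes a non-trivial linear combination of the $r_i^{(l)}(\sigma)$. The right hand side becomes a regular function on $B_0$ evaluated at $\beta(\sigma)$, which is a Laurent polynomial in $\sigma^{1/2}$. This contradicts Proposition \ref{prop:nondeg}.
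\end{proof}

\subsection{Independence}\label{sec:indep}

Let $\gt{u}$ be the Lie algebra generated by the matrices $A_i$. For $S\subset\{1,\ldots,n\}$ define the {\em rank} of $S$ to be the dimension, over the field of meromorphic functions on $\HH$, of the span of the vectors $((A\FF)_a)_{a\in S}$ for $A\in\gt{u}$.

\begin{thm}\label{thm:rank}
Let $\FF$ be a mock modular system. If the rank of $S$ is $|S|$ then the $F_a$ for $a\in S$ are differentially independent. Otherwise they are algebraically dependent over the field generated by modular forms. If $\{a\}$ has rank $0$ then $F_a$ is a weakly holomorphic modular form.
\end{thm}

\begin{proof}
Suppose that the rank is $|S|$, and choose $\tau$ at which the vectors $((A\FF(\tau))_a)_{a\in S}$ span $\CC^S$. Consider the map $U(R)\to R^S$ which sends $u$ to the $S$-components of $u\cdot\FF(\tau+t)$. Its differential at the identity is an $R$-linear map $\gt{f}\otimes R\to R^S$. This is surjective modulo $t$, hence surjective, so the map is dominant. By Proposition \ref{prop:sym} its image lies in the projection of $V_N$. So no non-zero polynomial on $R^S$ vanishes on that projection. As $N$ is arbitrary, the $F_a^{(l)}$ for $a\in S$ are algebraically independent over $\CC$, and hence over $\cD$.

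For the other claims take $N=0$, so that $\CC[V_0]=\CC[F_1,\ldots,F_n]$. By Proposition \ref{prop:sym} the variety $V_0$ is stable under $U$, and under $J(v)$ for infinitely many $v$, hence for all $v$. So $\CC[V_0]$ is graded by weight, and so is its ring of $U$-invariants. If $P$ is a homogeneous polynomial that is $U$-invariant on $V_0$ then $P(\FF)=P(\widehat\FF)$, because $E(\tau,-\overline\tau)\in U$. The left hand side is holomorphic, and the right hand side transforms with the weight of $P$ and has at most exponential growth at cusps. So $\CC[V_0]^U$ is spanned by weakly holomorphic modular forms. If $\{a\}$ has rank $0$ then the $a$-th coordinate is itself invariant, which proves the last claim.

Let $K:=\CC(V_0)$. Then $K^U$ is the fraction field of $\CC[V_0]^U$, because the ideal of denominators of an invariant rational function is a non-zero locally finite $U$-module, and so contains a non-zero invariant. By Rosenlicht's theorem \cite{Ros}, the transcendence degree of $K$ over $K^U$ is the dimension of a generic orbit. So the derivations defined by $\gt{u}$ span the $K$-space of all derivations of $K$ over $K^U$. If the rank of $S$ is less than $|S|$ then the differentials ${\rm d}F_a$ for $a\in S$ are linearly dependent in $\Omega_{K/K^U}$. So these $F_a$ are algebraically dependent over $K^U$.
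\end{proof}

We can now prove the first three results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Place the given functions in a common system, and apply Theorem \ref{thm:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Suppose that $F_1,\ldots,F_r$ have linearly independent shadows, and let $g_1,\ldots,g_r$ be as in (\ref{eqn:pure}). Then $\FF=(F_1,\ldots,F_r,1)$ is a system, in which $A_i$ is the elementary matrix with $(i,r+1)$ entry equal to $1$. Since $A_i\FF$ is the $i$-th standard basis vector, the set $\{1,\ldots,r\}$ has rank $r$, and Theorem \ref{thm:rank} applies. Conversely, if the shadows are linearly dependent then there is a dependence amongst those of some one weight. The corresponding linear combination of the $F_a$ is modular, and so lies in $\cD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
Ramanujan's functions are mock modular of weight $1/2$, with non-zero unary theta series of weight $3/2$ as shadows \cite{Zwe,Zag}. The class number generating function is mock modular of weight $3/2$, with a non-zero shadow of weight $1/2$ \cite{Zag75}. So Theorem \ref{thm:pure} gives the first claim. For the second, choose a subset of the given functions whose shadows form a basis for the span of all the shadows. The others are linear combinations of these, up to modular forms. Once they are eliminated, Theorem \ref{thm:pure} shows that no relation remains.
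\end{proof}

\begin{rmk}\label{rmk:mac}
The same argument shows that $\prod_{n>0}(1-q^n)^{-n}$ is not differentially algebraic. By the Lipschitz formula, its logarithmic derivative is a non-zero multiple of $F(\tau):=\sum_{m>0}\sum_{n\in\ZZ}(m\tau+n)^{-3}$. Rearranging the sum we find that $\tau^{-3}F(-1/\tau)=F(\tau)+r(\tau)$, where
\begin{gather}
r(s):=-\zeta(3)(1+s^{-3})-2\sum_{m,n>0}(ms+n)^{-3}.
\end{gather}
So $(F,1)$ satisfies (\ref{eqn:law}), and $r\in\cB$. If a non-trivial combination of derivatives of $r$ were a Laurent polynomial in $s^{1/2}$, then $r$ would continue from $\HH$ to a neighborhood of $-1$, as a solution to a linear differential equation that is regular there. But the terms with $m=n$ show that $r(-1+\ii y)=-2\zeta(3)(\ii y)^{-3}+O(1/y)$ as $y\to0$. So Proposition \ref{prop:sym} applies, as does the first paragraph of the proof of Theorem \ref{thm:rank}.
\end{rmk}

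\section{Umbral Moonshine}\label{sec:um}

Here we apply the foregoing to the module problem. We consider trace functions in \S\ref{sec:trace}, and actions of the Virasoro algebra in \S\ref{sec:vir}.

\subsection{Trace Functions}\label{sec:trace}

Let $X$ be a Niemeier root system with Coxeter number $m$. We need the following facts from \cite{MUM,DGO}. The $H^X_{g,r}$ are mock modular forms of weight $1/2$, and their shadows are linear combinations of the cusp forms
\begin{gather}
S_{m,s}(\tau):=\sum_{k\in\ZZ}(2km+s)q^{(2km+s)^2/4m},\qquad 0<s<m.
\end{gather}
The completion of $H^X_e$ is a vector-valued modular form for $\SL_2(\ZZ)$, and each $H^X_{e,r}$ is $O(q^{-1/4m})$ at $\ii\infty$. For $0<r<m$ the shadow of $H^X_{e,r}$ is $\sum_s\Omega_{r,s}S_{m,s}$, where $\Omega$ is the sum of the Cappelli--Itzykson--Zuber matrices of the components of $X$. The entries of $\Omega$ are non-negative, and $\Omega_{1,1}$ is the number of components. Finally, the graded dimension of $\check K^X$ is
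\begin{gather}\label{eqn:dimK}
2q^{-1/4m}+\sum_{r\in I^X}H^X_{e,r}(\tau),
\end{gather}
for a certain set $I^X\subset\{1,\ldots,m-1\}$ that contains $1$. Observe that both $H^X_{e,1}$ and the sum in (\ref{eqn:dimK}) have non-zero shadows, since the coefficient of $q^{1/4m}$ in each shadow is positive.

\begin{proof}[Proof of Theorem \ref{thm:umbral}]
The trace functions in question are those of the form $\tr_M g\,o(v)q^{L(0)-c/24}$. Here $M$ is an irreducible module twisted by an automorphism of finite order, $g$ is a commuting automorphism of finite order that stabilizes $M$, and $o(v)$ is the zero mode of a vector $v$. For $C_2$-cofinite algebras, each such function satisfies a linear differential equation with quasimodular coefficients, whose inhomogeneous term, if any, is built from trace functions of vectors of lower degree. This is due to Zhu \cite{Zhu}, and is extended to twisted modules in \cite{DLM}, and to super vertex operator algebras in \cite{DZ,vE}. The character of a quasi-lisse vertex operator algebra satisfies a modular linear differential equation according to \cite{AK}. So the field in part 1 is contained in $\cD$, and $H$ is transcendental over $\cD$ by Theorem \ref{thm:pure}.

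For part 2, let $S$ be the shadow of $H$. Then $H(a\tau)$ is a mock modular form whose shadow is a non-zero multiple of $S(a\tau)$. These cusp forms have distinct orders of vanishing at $\ii\infty$, so they are linearly independent, and Theorem \ref{thm:pure} applies. A modular equation of order $n$ would be a polynomial relation between $H(\tau)$ and $H(n\tau)$.
\end{proof}

\subsection{Virasoro Actions}\label{sec:vir}

Write $L(c,h)$ for the irreducible highest weight module for the Virasoro algebra with central charge $c$ and highest weight $h$, and set $\ch L(c,h):=\tr q^{L(0)}$. Call $L(c,h)$ {\em minimal} if $c=1-6(p-p')^2/pp'$ for coprime $p,p'\geq2$, and $h$ lies in the corresponding Kac table. For each $c$ there are finitely many minimal modules. For these, $q^{-c/24}\ch L(c,h)$ is a modular function, and at $\tau=\ii y$ it is $O(e^{\pi\tilde c/12y})$ as $y\to0$, where $\tilde c:=1-6/pp'<1$.

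If $L(c,h)$ is not minimal then the character formulas of Feigin and Fuchs (cf. Chapter 6 of \cite{IK}) have the form
\begin{gather}\label{eqn:FF}
\ch L(c,h)=\frac{P(q)}{\prod_{n>0}(1-q^n)}+\epsilon\,\ch L(c,h_0).
\end{gather}
Here $P$ is a non-zero finite linear combination of powers of $q$, and either $\epsilon=0$, or $\epsilon=\pm1$ and $L(c,h_0)$ is minimal. (The second case arises when $h$ is the weight of a singular vector in the Verma module over $L(c,h_0)$. Then the two alternating sums of Verma module characters agree, up to sign, in all but finitely many terms.)

\begin{proof}[Proof of Theorem \ref{thm:vir}]
Suppose that $K$ is a graded space as in the statement, with an action of the Virasoro algebra, and let $Z(\tau):=\tr_Kq^{L(0)}$. Up to a power of $q$, this is the sum of $\sum_{r\in I^X}H^X_{e,r}$ and finitely many monomials. So $Z\notin\cD$, by Theorem \ref{thm:pure}.

The integral in (\ref{eqn:pure}) is bounded on the imaginary axis when $k=1/2$ and $g$ is a cusp form. So the transformation of the completion of $H^X_e$ under $\tau\mapsto-1/\tau$ gives
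\begin{gather}\label{eqn:upper}
Z(\ii y)=O\!\left(y^{-1/2}e^{\pi/2my}\right)\qquad\text{as $y\to0$.}
\end{gather}

The eigenspaces of $L(0)$ on $K$ are finite-dimensional and the grading is bounded below. Hence $Z=\sum_hn_h\ch L(c,h)$ for some non-negative integers $n_h$, and $|Z(\ii y)|\geq|\ch L(c,h)(\ii y)|$ whenever $n_h>0$. Suppose that this is so for some $L(c,h)$ which is not minimal. The function $P(e^{-2\pi y})$ in (\ref{eqn:FF}) is entire in $y$ and not identically zero, so it vanishes to finite order at $y=0$. Since $\tilde c<1$, the first term of (\ref{eqn:FF}) dominates, and $|Z(\ii y)|\gg y^Ae^{\pi/12y}$ for some $A$. This contradicts (\ref{eqn:upper}), because $m>6$.

So only minimal modules occur, and $q^{-c/24}Z$ is a finite linear combination of modular functions. This contradicts $Z\notin\cD$, and the proof is complete.
\end{proof}

\end{document}
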